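\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\ka}{\kappa_\alpha}
\newcommand{\kb}{\kappa_\beta}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{Timelike Bonnet and Thomsen surfaces via the affine conormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine conormal of a timelike minimal surface is the symmetric product of two plane curves, each solving a linear equation of second order.
From this we obtain a short proof of the classification, due to Akamine, Cho and Ogata, of timelike minimal surfaces with planar curvature lines, and we determine how these surfaces are related to timelike Thomsen surfaces.
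The proof also corrects the original statements: one parameter range in the classification must be enlarged, and a surface with planar curvature lines is in general not affine minimal, although its conjugate always is.
\end{abstract}

\maketitle

\section{Introduction}

In Euclidean $3$-space, the minimal surfaces with planar curvature lines were found by Bonnet and Enneper, and Thomsen \cite{thomsen} identified their conjugates with the minimal surfaces that are also affine minimal.
For spacelike surfaces in Minkowski $3$-space $\R^{2,1}$, the corresponding results are due to Leite \cite{leite} and Manhart \cite{manhart15}.

The timelike case began with Magid \cite{magid}, who described the timelike minimal surfaces that are affine minimal, or \emph{timelike Thomsen surfaces}, using Manhart's work on translation surfaces \cite{manhart85}.
Akamine, Cho and Ogata then classified the timelike minimal surfaces with planar curvature lines \cite[Theorem 2.23]{aco}, and characterized them by the lightlike curvatures of their generating null curves \cite[Theorem 3.4]{aco}.
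Their classification follows the method of \cite{co17,co18}.
It selects initial values for a system of differential equations among sixteen cases, constructs axial directions, and rebuilds the Gauss map separately for each position of these directions.
(For recent work on recovering Weierstrass data from the metric, see \cite{cdo}.)
Using Magid's result, they further stated in \cite[Theorem 4.4]{aco} that
\begin{equation}\label{eq:claim}
	T=B\cup B^*,\qquad B\cap B^*=\{\text{timelike planes}\},
\end{equation}
where $T$ consists of the timelike Thomsen surfaces, $B$ of the timelike minimal surfaces with planar curvature lines, and $B^*$ of the conjugates of the latter.

In this paper, we treat all three questions with one pair of linear equations.
In pseudo-arclength coordinates $(u,v)$, the affine conormal $\nu$ satisfies
\[
	4\nu_{uu}=-\ka\nu,\qquad 4\nu_{vv}=-\kb\nu,
\]
where $\ka$ and $\kb$ are the lightlike curvatures (see Lemma \ref{lem:basic}).
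Subtracting the equations gives the planar curvature line condition (see Proposition \ref{prop:planar}).
The conformal factor then becomes a sum of two linear oscillators whose energies differ by $1$, and the classification amounts to listing such pairs (see Theorem \ref{thm:class}).
Taking instead the trace with respect to the affine metric gives the affine mean curvature (see Proposition \ref{prop:affine}).
Thus we need no choice of initial values, no axial directions, no reconstruction of the Gauss map, and none of the results of \cite{aco,magid,manhart85}.

Two statements of \cite{aco} cannot be proved exactly as printed, and we prove corrected versions.
First, the list in \cite[Theorem 2.23]{aco} omits one surface and one one-parameter family (see Remark \ref{rem:missing}).
Second, the first equality in \eqref{eq:claim} is false, since the catenoid with timelike axis is not affine minimal (see Example \ref{ex:catenoid}).
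The inclusion $B^*\subset T$ and the second equality do hold, and we determine $T$ completely (see Theorem \ref{thm:thomsen}).
We do not revisit the deformations and the types of singularities studied in \cite{aco}.

Our tools come from earlier work.
Writing a null vector as a square is the idea of the spinor representation \cite{ks}.
The closest precedent for our use of it is due to Bernstein and Mettler \cite{bm}, who normalized the Wronskian of the spinor and used the resulting Hill equation to characterize classical minimal surfaces in $\R^3$.
For null curves, this equation is equivalent to Olszak's description of the lightlike curvature as a Schwarzian derivative \cite{olszak}.
The dependence of the sign of the Gaussian curvature on the orientations of the null curves is found in \cite{milnor,akamine}.
Separating variables in the conformal factor is the starting point of \cite{aco,co17,co18}, and the use of the conormal for affine minimal surfaces is classical \cite{blaschke,ns}.

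\section{Timelike minimal surfaces and pairs of plane curves}

In this section, we fix our conventions and derive the linear equations on which everything else rests.

\subsection{Generating null curves}
Let $\R^{2,1}$ have coordinates $(\xi_1,\xi_2,\xi_0)$ and metric $d\xi_1^2+d\xi_2^2-d\xi_0^2$.
In null coordinates $(u,v)$, a timelike immersion $F$ is minimal exactly when $F_{uv}=0$, that is, when locally
\begin{equation}\label{eq:null}
	F(u,v)=\tfrac12\bigl(\alpha(u)+\beta(v)\bigr)
\end{equation}
for regular null curves $\alpha$ and $\beta$ \cite{mcnertney}.
To admit singular points, we call a smooth map $F$ of a connected surface a \emph{(generalized) timelike minimal surface} if it is locally of this form and is an immersion on a dense set.
Its \emph{conjugate} is $\frac12(\alpha-\beta)$, and its \emph{associated family} is $\frac12(e^{\varphi}\alpha+e^{-\varphi}\beta)$, $\varphi\in\R$.
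We always write
\[
	u=x+y,\qquad v=x-y.
\]

A null curve $\alpha$ is \emph{non-degenerate} where $\alpha'$ and $\alpha''$ are linearly independent.
A \emph{pseudo-arclength} parameter is one with $\inner{\alpha''}{\alpha''}=1$.
It is unique up to sign and translation, and in such a parameter the \emph{lightlike curvature} is $\ka:=\inner{\alpha'''}{\alpha'''}$.
A point of $F$ is \emph{flat} if $\alpha$ or $\beta$ degenerates there; at an immersed point, this means that the Gaussian curvature $K$ vanishes.

The net of curvature lines and the affine mean curvature are defined only at immersed non-flat points.
When we impose a condition on either, we assume that such points exist, and impose it at all of them.
As in \cite{aco}, timelike planes are included in both $B$ and $T$ by convention.
A \emph{similarity} is an isometry of $\R^{2,1}$ composed with a homothety.

\subsection{Square roots of null curves}
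For $a,b\in\R^2$, put
\[
	[a,b]:=a_1b_2-a_2b_1,\qquad
	ab:=(a_1b_2+a_2b_1,\ a_1b_1-a_2b_2,\ -a_1b_1-a_2b_2)\in\R^{2,1}.
\]
The product $ab$ is symmetric and bilinear, and $a\mapsto a^2$ is a double covering of one half of the light cone by $\R^2\setminus\{0\}$.
Expanding gives $\inner{a^2}{p^2}=-2[a,p]^2$, so by polarization
\begin{equation}\label{eq:product}
	\inner{ab}{pq}=-[a,p][b,q]-[a,q][b,p].
\end{equation}

\begin{lemm}\label{lem:basic}
Near a non-flat point, after replacing $F$ by $-F$ if necessary, there are null coordinates, plane curves $a(u)$ and $b(v)$, and a sign $\epsilon=\pm1$ such that
\begin{equation}\label{eq:normal}
	4F_u=a^2,\qquad 4F_v=-\epsilon b^2,\qquad [a,a']=[b,b']=1.
\end{equation}
Whenever \eqref{eq:normal} holds, $u$ and $v$ are pseudo-arclength parameters, and
\[
	\rho:=\tfrac12[a,b],\qquad \nu:=\tfrac12\,ab
\]
have the following properties.
The surface is immersed exactly where $\rho\neq0$.
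There $N=\nu/\rho$ is a unit normal, and
\begin{equation}\label{eq:forms}
	\mathrm{I}=\epsilon\rho^2\,du\,dv,\qquad
	\mathrm{II}=\tfrac12(du^2+\epsilon\,dv^2),\qquad
	K=-\epsilon\rho^{-4}.
\end{equation}
Furthermore,
\begin{gather}
	4\nu_{uu}=-\ka\nu,\qquad 4\nu_{vv}=-\kb\nu,\qquad
	4\rho_{uu}=-\ka\rho,\qquad 4\rho_{vv}=-\kb\rho,\label{eq:hill}\\
	\rho(\rho_{xx}-\rho_{yy})-\rho_x^2+\rho_y^2=1.\label{eq:gauss}
\end{gather}
\end{lemm}

\begin{proof}
Write $2\alpha'=\pm a^2$.
Then $\alpha''=\pm aa'$, and non-degeneracy says that $w:=[a,a']\neq0$.
Replacing $du$ by $\operatorname{sgn}(w)|w|^{1/2}du$ and $a$ by $|w|^{-1/4}a$ makes $w=1$.
Doing the same for $\beta$ gives \eqref{eq:normal}.

By \eqref{eq:product}, we have $\inner{\alpha''}{\alpha''}=\inner{\beta''}{\beta''}=1$, the vector $\nu$ is orthogonal to $F_u$ and $F_v$, and
\[
	\inner{\nu}{\nu}=\rho^2,\qquad \inner{F_u}{F_v}=\tfrac12\epsilon\rho^2,\qquad
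	\inner{F_{uu}}{\nu}=\tfrac12\rho,\qquad \inner{F_{vv}}{\nu}=\tfrac12\epsilon\rho.
\]
Two null vectors are parallel exactly when they are orthogonal, so the singular set is $\{\rho=0\}$, and \eqref{eq:forms} follows.

Differentiating $[a,a']=1$ gives $[a,a'']=0$, so $a''=-ka$ for a function $k(u)$.
Then $\alpha'''=(a')^2-ka^2$, and $\ka=4k$ by \eqref{eq:product}.
Arguing likewise for $b$, we get
\begin{equation}\label{eq:ab}
	4a''=-\ka a,\qquad 4b''=-\kb b.
\end{equation}
Since $\nu$ and $\rho$ are bilinear in $a$ and $b$, this proves \eqref{eq:hill}.
Finally, the left side of \eqref{eq:gauss} is
\[
	4(\rho\rho_{uv}-\rho_u\rho_v)=[a,b][a',b']-[a',b][a,b']=[a,a'][b,b']=1.\qedhere
\]
\end{proof}

Note that conjugation keeps $a$ and $b$, and changes the sign of $\epsilon$.

\subsection{Constant lightlike curvatures}
If $\ka$ and $\kb$ are constant, then \eqref{eq:ab} has constant coefficients.
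Hence $a$ and $b$ extend analytically to $\R$, and \eqref{eq:normal} defines an analytic surface on all of $\R^2$, which we call an \emph{extended surface}.
Timelike minimal surfaces need not be analytic, so we use the next lemma to pass from local to global statements.

\begin{lemm}\label{lem:global}
Suppose that $F$ has a non-flat point, and that $\ka$ and $\kb$ are constant near each non-flat point.
Then $F$ has no flat points, and $F$ or $-F$ is a piece of a single extended surface.
\end{lemm}

\begin{proof}
Let $U\times V$ be a coordinate rectangle for \eqref{eq:null} containing a non-flat point $(u_0,v_0)$.
Let $U_0\subset U$ be the largest interval around $u_0$ on which $\alpha$ is non-degenerate.
There $\ka$ is constant, so $\alpha(u)=\gamma(s(u))$, where $\gamma$ is smooth on all of $\R$ and $(s')^4=\inner{\alpha''}{\alpha''}$.
At an endpoint of $U_0$ inside $U$, we would have $s'\to0$ with $s$ bounded.
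Then $\alpha'=s'\gamma'(s)\to0$, contrary to regularity.
So $U_0=U$, and the same holds for $\beta$.
The non-flat set is therefore closed as well as open, and is the whole surface.

Now $F$ is locally, up to sign, a piece of an extended surface.
On an overlap, the two systems of pseudo-arclength parameters differ by an affine change.
After this change, the two analytic extensions of $F$ agree on an open set, and hence everywhere.
\end{proof}

We call functions $\rho$ and $\tilde\rho$ on $\R^2$ \emph{equivalent} if
\begin{equation}\label{eq:equiv}
	\tilde\rho=\pm\lambda^{-1}\rho\circ\Phi,\qquad \Phi(x,y)=(\pm\lambda x+x_0,\ \pm\lambda y+y_0),
\end{equation}
for some $\lambda>0$, $x_0,y_0\in\R$, and three independent signs.

\begin{lemm}\label{lem:similar}
Let $F$ and $\tilde F$ be extended surfaces with $\epsilon=1$.
If they have similar open pieces, then $\rho$ and $\tilde\rho$ are equivalent.
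Conversely, if $\rho$ and $\tilde\rho$ are equivalent, then $F$ and $\tilde F$ are similar.
\end{lemm}

\begin{proof}
For $\epsilon=1$, \eqref{eq:forms} reads
\begin{equation}\label{eq:xy}
	\mathrm{I}=\rho^2(dx^2-dy^2),\qquad \mathrm{II}=dx^2+dy^2.
\end{equation}
A similarity of ratio $r$ preserves the spacelike and the timelike principal direction, and multiplies $\mathrm{II}$ by $\pm r$.
So it induces a coordinate change $\Phi$ as in \eqref{eq:equiv}, with $r\lambda^2=1$.
Comparing the metrics gives \eqref{eq:equiv} on an open set, and by analyticity on $\R^2$.
Conversely, under \eqref{eq:equiv} the surfaces $\tilde F$ and $\lambda^{-2}F\circ\Phi$ have the same fundamental forms.
They are thus congruent on an immersed piece, and by analyticity everywhere.
\end{proof}

\section{Classification of surfaces with planar curvature lines}

We first express the planarity of the curvature lines through $\ka$ and $\kb$.
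We then list the possible functions $\rho$, and attach Weierstrass data to each.

\subsection{The planar curvature line condition}

\begin{prop}[cf.\ Theorem 3.4 of \cite{aco}]\label{prop:planar}
Near a non-flat point, a timelike minimal surface has planar curvature lines if and only if $K<0$ and $\ka$, $\kb$ are the same constant.
\end{prop}

\begin{proof}
The principal curvatures are $\pm\sqrt{-K}$, so curvature lines exist only for $\epsilon=1$.
By \eqref{eq:xy}, they are then the $x$-curves and the $y$-curves.
By \eqref{eq:hill},
\[
	\nu_{xy}=\nu_{uu}-\nu_{vv}=\delta\nu,\qquad \delta:=\tfrac14(\kb-\ka).
\]
We work on the dense set where $\rho\neq0$.
By \eqref{eq:xy}, $\inner{F_{xx}}{\nu}=\rho=-\inner{F_y}{\nu_y}$, so $F_x$ and $F_{xx}$ are linearly independent and $\nu_y\neq0$.
Also $\inner{F_x}{\nu_y}=-\inner{F_{xy}}{\nu}=0$.
Differentiating this twice in $x$, we find
\[
	\inner{F_x}{\nu_y}=0,\qquad \inner{F_{xx}}{\nu_y}=0,\qquad \inner{F_{xxx}}{\nu_y}=-\delta\rho.
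\]
If the $x$-curves are planar, then $F_{xxx}$ lies in the span of $F_x$ and $F_{xx}$, and so $\delta=0$.
If $\delta=0$, then along each $x$-curve $\nu_y$ is a constant non-zero vector orthogonal to the curve, which is therefore planar.
The same argument applies to the $y$-curves.
Finally, $\ka(u)=\kb(v)$ on a rectangle forces both sides to be constant.
\end{proof}

\subsection{The conformal factor}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}rllll@{}}
\toprule
$\kappa$ & $\rho$, up to equivalence & $h$ & Range & Name\\
\midrule
$1$ & $\cos y$ & $\tan z$ & & $\mathrm{C_T}$\\
$1$ & $\frac{c^2-1}{2c}\cos x+\frac{c^2+1}{2c}\cos y$ & $c\tan z$ & $c>1$ & $\mathrm{B_{Tper}}$\\
\midrule
$0$ & $\frac12(1+x^2-y^2)$ & $\sqrt2\,z$ & & $\mathrm{E}$\\
$0$ & $x\sinh\frac\varphi2+y\cosh\frac\varphi2$ & $(z+j)/(1-jz)$ & $\varphi\geq0$ & $\mathrm{C}_{\mathrm{L}}^{\varphi}$\\
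\midrule
$-1$ & $c\sinh x+\sqrt{1+c^2}\,\sinh y$ & $je^{jz}+c$ & $c>0$ & $\mathrm{B_{T2}}$\\
$-1$ & $e^x+\sinh y$ & $e^z+j$ & & $\mathrm{B_{L2}}$\\
$-1$ & $\sinh y$ & $je^{jz}$ & & $\mathrm{C_{S2}}$\\
$-1$ & $c\cosh x+\sqrt{1-c^2}\,\sinh y$ & $je^{jz}-jc$ & $0<c<1$ & $\mathrm{B_S}$\\
$-1$ & $\cosh x$ & $e^z$ & & $\mathrm{C_{S1}}$\\
$-1$ & $c\cosh x-e^y$ & $je^{jz}-jc$ & $c=\pm1$ & $\mathrm{B_{L1}}$\\
$-1$ & $c\cosh x-\sqrt{c^2-1}\,\cosh y$ & $je^{jz}-jc$ & $|c|>1$ & $\mathrm{B_{T1}}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The non-planar surfaces with planar curvature lines. The names follow \cite{aco}: C for catenoids, B for Bonnet-type surfaces, and E for the Enneper-type surface. The column $h$ is explained in Section \ref{sec:data}.}
\label{tab}
\end{table}

\begin{prop}\label{prop:rho}
For an extended surface with $\ka=\kb=\kappa$, the function $\rho$ is equivalent to exactly one function in Table \ref{tab}.
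\end{prop}

\begin{proof}
By \eqref{eq:hill}, we have $\rho_{xy}=0$ and $\rho_{xx}+\rho_{yy}=-\kappa\rho$.
Hence
\[
	\rho=X(x)+Y(y),\qquad X''+\kappa X=m=-(Y''+\kappa Y)
\]
for a constant $m$.
An equivalence multiplies $\kappa$ by $\lambda^2$.
So the sign of $\kappa$ is an invariant, and we may take $\kappa\in\{0,\pm1\}$.

Let $\kappa=0$.
If $m\neq0$, an equivalence brings $\rho$ to the form $\frac12(n+x^2-y^2)$, and \eqref{eq:gauss} gives $n=1$.
If $m=0$, then $\rho$ is an affine function with $\rho_y^2-\rho_x^2=1$, whose class is determined by the invariant $|\rho_x|=\sinh\frac\varphi2$.

Let $\kappa=\pm1$.
Moving a constant from $X$ to $Y$ makes $m=0$, and this fixes $X$ and $Y$ uniquely.
Both now solve $Z''=-\kappa Z$, which has the conserved energy $\En(Z):=(Z')^2+\kappa Z^2$, and \eqref{eq:gauss} becomes
\begin{equation}\label{eq:energy}
	\En(Y)=\En(X)+1.
\end{equation}
The remaining equivalences have $\lambda=1$.
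They shift and reflect the arguments of $X$ and $Y$ separately, and change the signs of $X$ and $Y$ together.
Up to shift and reflection of $t$, each solution $Z(t)$ is exactly one of the following, where $A>0$:
\[
\begin{array}{c|cc|cccc}
	& \multicolumn{2}{c|}{\kappa=1} & \multicolumn{4}{c}{\kappa=-1}\\ \hline
	Z & 0 & A\cos t & A\sinh t & \pm e^t & 0 & \pm A\cosh t\\
	\En(Z) & 0 & A^2 & A^2 & 0 & 0 & -A^2
\end{array}
\]
The equivalence classes are therefore the pairs from this list that satisfy \eqref{eq:energy}, taken up to a common sign.
For $\kappa=1$, these are the first two rows of Table \ref{tab}, with $A=(c^2-1)/2c$.
For $\kappa=-1$, they are the last seven rows, in order: one for $\En(X)>0$, two for $\En(X)=0$, one for $-1<\En(X)<0$, two for $\En(X)=-1$, and one for $\En(X)<-1$.
Only in the last two rows do both $X$ and $Y$ carry a sign $\pm$, and there the sign of $c$ records their relative sign.
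\end{proof}

\subsection{The Weierstrass data}\label{sec:data}
Let $z=x+jy$ be a paracomplex variable, $j^2=1$.
A paraholomorphic function has the form $h=\frac{1+j}2h_+(u)+\frac{1-j}2h_-(v)$.
Algebraic operations, power series and $\partial_z$ act on the pair $(h_+,h_-)$ componentwise, with $z=(u,v)$ and $j=(1,-1)$.
The surface with \emph{Weierstrass data} $(h,\eta\,dz)$ is
\[
	F=\Re\int\bigl(2h,\ 1-h^2,\ -j(1+h^2)\bigr)\eta\,dz
\]
(see \cite{konderak}; we use the convention of \cite{aco}).
In components,
\[
	2F_u=(2h_+,\,1-h_+^2,\,-1-h_+^2)\,\eta_+,\qquad
	2F_v=(2h_-,\,1-h_-^2,\,1+h_-^2)\,\eta_-.
\]
If $\eta=1/(2h_z)$ and $h_\pm'>0$, this is \eqref{eq:normal} with $\epsilon=1$ and
\begin{equation}\label{eq:data}
	a=\frac{(1,h_+)}{\sqrt{h_+'}},\qquad b=\frac{(-h_-,1)}{\sqrt{h_-'}},\qquad\text{so that}\qquad
	\rho=\frac{1+h_+h_-}{2\sqrt{h_+'h_-'}}.
\end{equation}
For the functions $h$ in Table \ref{tab}, the curves $a$ and $b$ continue analytically through the poles of $h_\pm$, so the surfaces are defined on all of $\R^2$.
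We can now state the classification.

\begin{theo}[cf.\ Theorem 2.23 of \cite{aco}]\label{thm:class}
Up to similarity, every generalized timelike minimal surface with planar curvature lines is a piece of exactly one of the following:
\begin{itemize}
	\item the timelike plane;
	\item a surface with Weierstrass data $\bigl(h,\,dz/(2h_z)\bigr)$, with $h$ from a row of Table \ref{tab} other than $\mathrm{C}_{\mathrm{L}}^{\varphi}$;
	\item a member $\mathrm{C}_{\mathrm{L}}^{\varphi}$, $\varphi\geq0$, of the associated family of the catenoid with lightlike axis, with Weierstrass data $\bigl(\frac{z+j}{1-jz},\,\frac14e^{j\varphi}(1-jz)^2dz\bigr)$.
\end{itemize}
Conversely, all of these surfaces have planar curvature lines.
\end{theo}

\begin{proof}
Formula \eqref{eq:data} gives
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
	h & (h_+,h_-) & \rho\\ \hline
	c\tan z & (c\tan u,\ c\tan v) & \frac1{4c}\bigl((1-c^2)\cos2x+(1+c^2)\cos2y\bigr)\\
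	\sqrt2\,z & (\sqrt2\,u,\ \sqrt2\,v) & \frac1{2\sqrt2}(1+2x^2-2y^2)\\
	\frac{z+j}{1-jz} & \bigl(\frac{u+1}{1-u},\ \frac{v-1}{1+v}\bigr) & \frac12(v-u)\\
	je^{jz}+c & (e^u+c,\ c-e^{-v}) & c\sinh x+\frac12\bigl((1+c^2)e^{-y}-e^y\bigr)\\
	je^{jz}-jc & (e^u-c,\ c-e^{-v}) & c\cosh x+\frac12\bigl((1-c^2)e^{-y}-e^y\bigr)\\
	e^z+jc\ \ (c=0,1) & (e^u+c,\ e^v-c) & \frac12\bigl(e^x+(1-c^2)e^{-x}\bigr)-c\sinh y
\end{array}
\]
Multiplying $\eta$ by $e^{j\varphi}$ replaces $(\alpha,\beta)$ by $(e^\varphi\alpha,e^{-\varphi}\beta)$.
Then \eqref{eq:normal} holds for the coordinates $(e^{\varphi/2}u,e^{-\varphi/2}v)$ and the curves $(e^{\varphi/4}a,e^{-\varphi/4}b)$.
In these coordinates, the third row becomes $\rho=x\sinh\frac\varphi2-y\cosh\frac\varphi2$.

Each of these functions is equivalent to the corresponding entry of Table \ref{tab}: take $\lambda=1/2$ in the first row, $\lambda=1/\sqrt2$ in the second, and $\lambda=1$ in the others, and shift or reflect $x$ and $y$.
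They all satisfy $\rho_{xy}=0$, so $\ka=\kb$ by \eqref{eq:hill}.
Thus the listed non-planar surfaces are extended surfaces, and have planar curvature lines by Proposition \ref{prop:planar}.

Now let $F$ be any non-planar surface with planar curvature lines.
By Proposition \ref{prop:planar} and Lemma \ref{lem:global}, it is, up to sign, a piece of an extended surface with $\epsilon=1$ and $\ka=\kb$.
By Proposition \ref{prop:rho} and Lemma \ref{lem:similar}, it is similar to a piece of exactly one listed surface.
\end{proof}

\begin{rema}\label{rem:missing}
Theorem \ref{thm:class} contains every surface of \cite[Theorem 2.23]{aco}, with the same Weierstrass data; the members $\mathrm{C}_{\mathrm{L}}^{\varphi}$ and $\mathrm{C}_{\mathrm{L}}^{-\varphi}$ are congruent.
It also contains the surfaces $h=je^{jz}-jc$ with $c\leq-1$, which are absent from that list because the relative sign of $\rho_x$ and $\rho_y$ is fixed in \cite[Proposition 2.15]{aco}.
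For $c\leq-1$ the function $\rho$ has no zeros, so these surfaces are immersed, while those with $c\geq1$ have singular points.
\end{rema}

\section{Timelike Thomsen surfaces}

In this section, we compute the affine mean curvature from \eqref{eq:hill}, and compare $T$ with $B$ and $B^*$.

\subsection{The affine minimal condition}
We recall the definitions from \cite{blaschke,ns}, identifying covectors with vectors by the Lorentzian metric.
A non-vanishing normal field $\nu$ along a non-flat immersion $F$ determines a metric $g$, a transversal field $\xi$, and an endomorphism $S$ by
\[
	g=-\inner{dF}{d\nu},\qquad \inner{\xi}{\nu}=1,\qquad \inner{\xi}{d\nu}=0,\qquad d\xi=-dF\circ S.
\]
The field $\nu$ is the \emph{affine conormal} if $|\det g|^{1/2}=|\det(F_u,F_v,\xi)|$, a condition that fixes it up to sign.
In that case $S$ is the affine shape operator, and $F$ is \emph{affine minimal} if $\tr S=0$.

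\begin{prop}\label{prop:affine}
The field $\nu=\frac12ab$ is the affine conormal, and
\[
	\tr S=\frac{\ka+\epsilon\kb}{2\rho}.
\]
Hence, near a non-flat point, a timelike minimal surface is affine minimal if and only if $\ka$ and $\kb$ are constant, with $\ka=\kb$ if $K>0$, and $\ka=-\kb$ if $K<0$.
\end{prop}

\begin{proof}
Since $\nu=\rho N$, we have $g=\frac\rho2(du^2+\epsilon\,dv^2)$ by \eqref{eq:forms}, and the normal part of $\xi$ is $N/\rho$.
So $|\det g|^{1/2}$ and $|\det(F_u,F_v,\xi)|=|\det\mathrm{I}|^{1/2}/|\rho|$ both equal $|\rho|/2$.
Differentiating $\inner{\xi}{\nu_u}=0$ and using \eqref{eq:hill}, we get
\[
	g(S\partial_u,\partial_u)=\inner{\xi_u}{\nu_u}=-\inner{\xi}{\nu_{uu}}=\tfrac14\ka,
\]
and likewise $g(S\partial_v,\partial_v)=\frac14\kb$.
This gives the trace.
The last assertion follows because $\ka$ depends only on $u$, and $\kb$ only on $v$.
\end{proof}

For $K<0$, this differs by a sign from \cite[Proposition 4.3]{aco}.
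We confirm the discrepancy by a computation independent of the above, using the description of affine minimal surfaces as critical points of the affine area.

\begin{example}\label{ex:catenoid}
Let $r=(\xi_1^2+\xi_2^2)^{1/2}\in(0,1)$, and consider the catenoid $\xi_0=f(r):=\arcsin r$.
It is timelike since $f'>1$, and minimal since $rf'/\sqrt{(f')^2-1}$ is constant.
Its curvature lines are the meridians and parallels, so it belongs to $B$.
Its affine area is
\[
	\iint(\det\operatorname{Hess}f)^{1/4}\,d\xi_1\,d\xi_2=2\pi\int(f'f''/r)^{1/4}\,r\,dr.
\]
Put $w:=(f'f''/r)^{-3/4}=(1-r^2)^{3/2}$, so that $f'w'=-3r$.
The first variation in the direction of a compactly supported function $\psi(r)$ is
\[
	\frac\pi2\int w\,(f'\psi')'\,dr=\frac\pi2\int(f'w')'\,\psi\,dr=-\frac{3\pi}2\int\psi\,dr.
\]
This is non-zero in general, so $B\not\subset T$.
\end{example}

\begin{rema}
In the proof of \cite[Proposition 4.3]{aco}, the null curves have tangents $(\cos\theta,\sin\theta,1)$ and $(\cos\vartheta,\sin\vartheta,1)$, and a computation made for $\theta'>0$ is applied to both.
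However, $\theta'\vartheta'$ has the sign of $K$ \cite{milnor}, so the two derivatives cannot both be positive when $K<0$.
With $|\theta'|^3\ka$ in place of $(\theta')^3\ka$ in that computation, Magid's equation, as quoted in \cite[Fact 4.1]{aco}, agrees with Proposition \ref{prop:affine}.
\end{rema}

\subsection{The relationship between the two classes}
By Propositions \ref{prop:planar} and \ref{prop:affine}, the only timelike Thomsen surfaces not obtained from Theorem \ref{thm:class} and conjugation are those with $K<0$ and $\ka=-\kb\neq0$.
Their generating curves are covered by Magid's solution \cite{magid}; here we give a list without repetitions.

\begin{lemm}\label{lem:mixed}
Up to similarity, the extended surfaces with $K<0$ and $\ka=-\kb\neq0$ are precisely
\[
	\mathrm{D}_t(u,v)=(-\cos u,\ \sin u,\ -u)+(\cosh v,\ v\cosh t-\sinh t\sinh v,\ \cosh t\sinh v-v\sinh t)
\]
for $t\in\R$.
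Surfaces with different $t$ have no similar open pieces.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:similar}, we may make any change of $a$ and $b$ that preserves \eqref{eq:normal} for some surface and keeps the class of $\rho$.
Rescaling, and exchanging the two curves if necessary, we get $a''=-a$ and $b''=b$ from \eqref{eq:ab}.
Applying one element of $\mathrm{SL}(2,\R)$ to both curves, we get $a=(\cos u,\sin u)$.

The curve $b$ is a branch of a hyperbola centered at the origin.
Shift $v$ so that its Euclidean norm $|b|$ is least at $v=0$; then $b'(0)\perp b(0)$.
Rotate the plane so that $b(0)=(0,e^{-t/2})$, and shift $u$ to restore $a$.
Now $[b,b']=1$ gives
\[
	b=(-e^{t/2}\sinh v,\ e^{-t/2}\cosh v).
\]
For any $t\in\R$, integrating \eqref{eq:normal} with these curves gives $8F(u,v)=\mathrm{D}_t(2u,2v)$ up to translation.
Finally, an equivalence preserving $\rho_{uu}=-\rho$ and $\rho_{vv}=\rho$ has $\lambda=1$ and does not exchange $u$ and $v$.
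It therefore preserves $\min 4(\rho^2+\rho_u^2)=\min|b|^2=e^{-t}$.
\end{proof}

We arrive at the corrected form of \eqref{eq:claim}.
Each class below is understood to contain the pieces and the similar copies of its members.

\begin{theo}[cf.\ Theorem 4.4 of \cite{aco}]\label{thm:thomsen}
Let $B_0\subset B$ consist of the timelike plane, the Enneper-type surface $\mathrm{E}$, and the surfaces $\mathrm{C}_{\mathrm{L}}^{\varphi}$.
Then
\[
	T=B^*\cup B_0\cup\{\mathrm{D}_t : t\in\R\},\qquad
	T\cap B=B_0,\qquad
	B\cap B^*=\{\text{timelike planes}\}.
\]
The non-planar members of $B\cup B^*$ are exactly the timelike minimal surfaces whose generating null curves have equal constant lightlike curvatures.
\end{theo}

\begin{proof}
Timelike planes lie in $T$, $B$ and $B^*$.
Every other member of these classes is, up to sign, a piece of an extended surface, by Propositions \ref{prop:planar} and \ref{prop:affine} and Lemma \ref{lem:global}.
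Since conjugation changes only $\epsilon$, the same propositions describe the classes as
\[
	B:\ \epsilon=1,\ \ka=\kb;\qquad
	B^*:\ \epsilon=-1,\ \ka=\kb;\qquad
	T:\ \ka+\epsilon\kb=0.
\]
This gives the statements on $B\cap B^*$ and $B\cup B^*$, and shows that the members of $T$ with $\epsilon=-1$ are those of $B^*$.
A member of $T$ with $\epsilon=1$ lies in $B$ exactly when $\ka=\kb=0$, and by Table \ref{tab} these are the non-planar members of $B_0$.
The remaining members of $T$ are given by Lemma \ref{lem:mixed}.
\end{proof}

Together with Table \ref{tab}, Theorem \ref{thm:thomsen} lists all timelike Thomsen surfaces explicitly.

\end{document}
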